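\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Ternary Purely Exponential Diophantine Equations with at Most One Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a,b,c>1$ be pairwise coprime integers and let $\ell$ be an odd prime dividing the order of $a$ or $b$ modulo $c$. We prove that $a^x+b^y=c^z$ has at most one positive integer solution if $c$ is a prime power exceeding a bound that depends on $\ell$ alone. More generally, this holds for all large $c$ having no unitary divisor of size about $c^{1/\ell}$. For fixed $a$ we prove a similar result with the modulus $b$ in place of $c$, and there $\ell=2$ is allowed.
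\end{abstract}

\section{Introduction}

Write $\mathbb N$ for the set of positive integers and $\ord_n(m)$ for the multiplicative order of $m$ modulo $n$. For pairwise coprime integers $a,b,c>1$, we study the number $N(a,b,c)$ of solutions of
\begin{equation}\label{eq}
a^x+b^y=c^z,\qquad x,y,z\in\mathbb N.
\end{equation}

The finiteness of $N(a,b,c)$ goes back to K. Mahler \cite{Ma}. R. Scott and R. Styer \cite{SS} obtained $N(a,b,c)\le2$ for odd $c$, and Y.-Z. Hu and M.-H. Le \cite{HL3} obtained the same bound whenever $\max\{a,b,c\}\ge10^{62}$. T. Miyazaki and I. Pink \cite{MP1} then extended it to all triples except $(3,5,2)$ and $(5,3,2)$.

Scott and Styer conjectured that $N(a,b,c)\le1$, apart from finitely many listed triples and, up to the order of $a$ and $b$, the family
\begin{equation}\label{fam}
(a,b,c)=(2,2^k-1,2^k+1),\qquad (x,y,z)=(1,1,1),\ (k+2,2,2).
\end{equation}
This is known when $a$ or $b$ is congruent to $\pm1$ modulo $c$, and for certain special values of $c$ (see \cite{MP2,MP3,MSS}). M.-H. Le and T. Miyazaki \cite{LM} showed that each fixed $c$ admits only finitely many pairs $(a,b)$ with $N(a,b,c)>1$. For prime $c$, Scott \cite{Sc} showed that, with a few exceptions, two solutions cannot agree in the parities of both $x$ and $y$.

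We lower the bound of \cite{HL3} from two to one for two classes of triples. In the first class no base is fixed. Let $\ell$ be a prime and $0<\varepsilon\le1/\ell$. Call an integer $n>1$ \emph{$(\ell,\varepsilon)$-split} if it has a divisor $n'$ with
$$\gcd(n',n/n')=1,\qquad n^{1/\ell-\varepsilon}<n'<n^{1/\ell+\varepsilon}.$$
A prime power is never $(\ell,\varepsilon)$-split.

\begin{theo}\label{T1}
Let $\ell$ be an odd prime. Suppose that $\ell\mid\ord_c(a)\ord_c(b)$, or that one of $a,b$ is an $\ell$-th power. If $c$ is not $(\ell,\varepsilon)$-split and exceeds a constant depending only on $\ell$ and $\varepsilon$, then $N(a,b,c)\le1$.
\end{theo}

\begin{theo}\label{T2}
Let $\ell$ be any prime. Suppose that $\ell\mid\ord_b(a)\ord_b(c)$, or that one of $a,c$ is an $\ell$-th power. If $b$ is not $(\ell,\varepsilon)$-split and $\max\{b,c\}$ exceeds a constant depending only on $a$, $\ell$ and $\varepsilon$, then $N(a,b,c)\le1$.
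\end{theo}

By the theorem of Le and Miyazaki, it is enough in Theorem \ref{T1} that $\max\{a,b,c\}$ be large. A residue class of order prime to $\ell$ is an $\ell$-th power, so we have the following special cases.

\begin{coro}
{\rm(i)} For every sufficiently large prime power $c$, we have $N(a,b,c)\le1$ for all $a,b$ such that $a$ is a perfect cube or a cubic non-residue modulo $c$.

{\rm(ii)} Fix $a$. Among the pairs $(b,c)$ such that $b$ is a prime power and $a$ is a perfect power or a quadratic non-residue modulo $b$, only finitely many have $N(a,b,c)>1$.
\end{coro}

For example, let $a<b$ and $c$ be primes with $N(a,b,c)>1$. By \cite[Theorem 1.1]{LSS}, apart from six triples we have $a=2$, and $x$ is even in both solutions. So the case $a=4$ of (ii) already shows that there are only finitely many such triples.

The triples \eqref{fam} with $\ell\mid k$ show that the condition of not being split cannot be deleted from either theorem. We do not settle the full conjecture, even for prime $c$, because our constants depend on $\ell$. They are also ineffective, since we use Ridout's theorem.

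The proofs start from the congruences of Hu and Le \cite{HL1}. The main step is Lemma \ref{key}, which was suggested by Scott's parity theorem. Under our hypotheses, two solutions produce a rational number that is close to an $\ell$-th root of unity at each prime dividing the modulus. Unless these roots of unity are evenly distributed, an auxiliary polynomial of Thue--Siegel type forces the two solutions to have comparable size.

\section{Preliminaries}

Let $\nu_p$ denote the $p$-adic valuation. In this section $a>1$ is fixed, and implied constants may depend on all quantities declared to be fixed.

\begin{lemma}\label{lte}
Fix $d>1$. If $X>1$, $m\ge1$ and $d^n\mid X^m-1$, then $n\ll\log X+\log m$.
\end{lemma}
\begin{proof}
For a prime $p\mid d$ we have $n\le\nu_p(X^{2(p-1)m}-1)=\nu_p(X^{2(p-1)}-1)+\nu_p(m)$.
\end{proof}

\begin{lemma}\label{baker}
There is a constant $K=K(a)$ such that, for $X>1$ coprime to $a$ and $n,x\in\mathbb N$,
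$$|n\log X-x\log a|\ge X^{-K(\log 2n)^2},\qquad |X^n-a^x|\ge X^{n-K(\log2n)^2}.$$
\end{lemma}
\begin{proof}
By \cite[Corollaire 2]{LMN}, there is an absolute constant $K'$ with
$$\log|n\log X-x\log a|\ge-K'\log a\,\log X\,\log^2\Big(2+\frac{x}{\log X}+\frac n{\log a}\Big).$$
If the linear form is at most $1$ in absolute value, then $x\ll n\log X$. This gives the first inequality. The second follows from $|1-e^{-t}|\ge\frac12\min\{|t|,1\}$.
\end{proof}

\begin{lemma}\label{ridout}
Fix $n\ge2$, $d\in\mathbb N$ and $\delta>0$. If $X,x\in\mathbb N$ and $X^n\ne da^x$, then $|X^n-da^x|\gg X^{n-1-\delta}$.
\end{lemma}
\begin{proof}
Write $x=nh+j$ with $0\le j<n$, and put $\xi=(da^j)^{1/n}$. Then $|X^n-da^x|\ge X^{n-1}|X-\xi a^h|$. If the last factor is less than $1$, then $a^h\ll X$, and Ridout's theorem \cite{Ri} gives $|X-\xi a^h|\gg a^{-h\delta}\gg X^{-\delta}$.
\end{proof}

\begin{lemma}[{\cite[Theorem 12.2]{ST}}]\label{st}
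Fix $z\ge2$. There are only finitely many $b,c,x,y\in\mathbb N$ satisfying $a^x+b^y=c^z$ with $b,c>1$, $\gcd(b,c)=1$, $y\ge2$ and $yz\ge6$.
\end{lemma}

The next result is due to Y. Bugeaud and F. Luca \cite{BL}; see also \cite{MP3}. We include a short proof.

\begin{lemma}\label{pillai}
Fix $m>n\ge1$. The equation $X^m-X^n=a^x-a^{x'}$ has only finitely many solutions $X,x,x'\in\mathbb N$ with $X>1$ and $\gcd(X,a)=1$.
\end{lemma}
\begin{proof}
It suffices to bound $X$, so suppose that $X$ is large. Put $k=m-n$, $A=a^{x'}$, $W=a^{x-x'}$ and $\delta=1/(2m)$. Since $X^n(X^k-1)=A(W-1)$, we have
$$X^k-1=Ag,\qquad W-1=X^ng,\qquad g\in\mathbb N.$$
If $k\ge2$, then $X^m-a^x=O(X^{m-2}+A)$. If $k=1$, then $(mX-1)^m-m^ma^x=O(X^{m-2}+A)$. In both cases the left side is nonzero, and Lemma \ref{ridout} gives $A\gg X^{m-1-\delta}$. As $A<X^k$, it follows that $n=1$ and $g\ll X^\delta$.

Modulo $\min\{A,W\}$ we have $X^k\equiv1$ and $Xg\equiv-1$, hence $g^{2k}\equiv1$. This modulus is $\gg X^{1-\delta}$, while $g^{2k}\ll X^{1-2\delta}$. Thus $g=1$, and $W-2=X-1$ divides $A$. Every prime factor of $W-2$ therefore divides $W$, so $W-2$ is a power of $2$. This is impossible when $W$ is a large power of $a$.
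\end{proof}

\section{Lemmas on pairs of solutions of \eqref{eq}}

By a \emph{pair} we mean a triple $(a,b,c)$ together with two distinct solutions $(x_i,y_i,z_i)$, $i=1,2$, of \eqref{eq}. We put
$$A_i=a^{x_i},\quad B_i=b^{y_i},\quad C_i=c^{z_i},\quad H_i=\log C_i,\quad M=\max\{a,b,c\},$$
$$\Delta_a=|y_1z_2-y_2z_1|,\quad \Delta_b=|x_1z_2-x_2z_1|,\quad \Delta_c=|x_1y_2-x_2y_1|.$$
A \emph{sequence} is an infinite sequence of pairs with distinct triples, so that $M\to\infty$. We pass to subsequences freely.

\begin{lemma}[{\cite[Theorem 2.1]{HL2}}]\label{hl}
Every solution of \eqref{eq} has $\max\{x,y,z\}<6500(\log M)^3$.
\end{lemma}

In particular,
\begin{equation}\label{size}
\log M\le H_i\ll(\log M)^4,\qquad \Delta_a,\Delta_b,\Delta_c\ll(\log M)^6.
\end{equation}
As in \cite{HL1}, eliminating one base between the two equations gives
\begin{equation}\label{cong}
\begin{aligned}
b^{\Delta_a}\equiv c^{\Delta_a}&\equiv1\pmod{\min\{A_1,A_2\}},\\
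a^{\Delta_b}\equiv c^{\Delta_b}&\equiv1\pmod{\min\{B_1,B_2\}},\\
a^{2\Delta_c}\equiv b^{2\Delta_c}&\equiv1\pmod{\min\{C_1,C_2\}}.
\end{aligned}
\end{equation}

\begin{lemma}\label{zero}
If $\Delta_a\Delta_b\Delta_c=0$, then, up to the order of $a$ and $b$, either the pair is given by \eqref{fam} or $(a,b,c)=(2,7,3)$.
\end{lemma}
\begin{proof}
Let $\Delta_a=0$. We may write $(y_i,z_i)=n_i(y_0,z_0)$ with $n_1<n_2$. With $X=c^{z_0}$ and $Y=b^{y_0}$, both numbers $X^{n_i}-Y^{n_i}$ are powers of $a$. As $Y>1$, Zsigmondy's theorem on primitive divisors \cite{Zs} shows that $n_2=2$ and that $X+Y$ is a power of $2$. Then $a$ and $X-Y$ are powers of $2$, which forces $X-Y=2$. So $a=2$, $Y=2^k-1$ and $X=2^k+1$. By Mih\u ailescu's theorem \cite{Mi}, $y_0=z_0=1$ unless $X=9$. The case $\Delta_b=0$ is symmetric.

If $\Delta_c=0$, we get in the same way two powers of $c$ of the form $X^{n_i}+Y^{n_i}$ with $X,Y>1$. This is impossible, because $X^{2n_2}-Y^{2n_2}$ has a primitive prime divisor.
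\end{proof}

\begin{lemma}\label{ratio}
Suppose that along a sequence $G(A_1/C_1,A_2/C_2)=0$ for a fixed nonzero $G\in\mathbb Z[X,Y]$. If $a\to\infty$, then $x_2/x_1$ takes finitely many values. The same holds for $y_2/y_1$ if $b\to\infty$, and for $z_2/z_1$ if $c\to\infty$.
\end{lemma}
\begin{proof}
Give the monomial $X^iY^j$ the weight $ix_1+jx_2$. If only one monomial of $G$ has least weight, then $a$ divides its coefficient. So for large $a$ two monomials of $G$ have equal weight, and this determines $x_2/x_1$. The points $(B_1/C_1,B_2/C_2)$ and $(C_1/A_1,C_2/A_2)$ also lie on fixed curves, so the same argument applies to $b$ and $c$.
\end{proof}

The proof of the next lemma combines Runge's argument with a direct computation of a special case of the Camacho--Sad index formula \cite{CS}.

\begin{lemma}\label{curve}
There is no sequence along which $t_a=x_2/x_1$, $t_b=y_2/y_1$ and $t_c=z_2/z_1$ are three distinct constants.
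\end{lemma}
\begin{proof}
Suppose there is one. The indices $e,f,g$ run over the letters $a,b,c$. Let $L$ be the projective line $X_a+X_b+X_c=0$, and let $o_e\in L$ be the point where $X_e=0$. Each pair gives a point $P=(P_1,P_2)\in L\times L$ with $P_i=(A_i:B_i:-C_i)$, and infinitely many distinct points arise.

Take $(n_a,n_b,n_c)$ proportional to $(t_b-t_c,t_c-t_a,t_a-t_b)$, in such a way that all $n_e$ and $m_e=t_en_e$ are nonzero even integers. Then $\sum m_e=\sum n_e=0$. Thus $\varphi=\prod X_e^{m_e}$ is a rational function on the first factor, $\psi=\prod X_e^{n_e}$ is one on the second, and $\varphi(P_1)=\psi(P_2)$. We may assume that all $P$ lie on one irreducible component $\mathcal Y$ of the curve $\varphi=\psi$, which is then defined over $\mathbb Q$. We may also assume that the points $P$ converge in the real topology. The two projections of $\mathcal Y$ are nonconstant; let $d_1,d_2$ be their degrees. If one coordinate of a point of $\mathcal Y$ is among $o_a,o_b,o_c$, then so is the other. We call the points $(o_e,o_f)$ \emph{corners}.

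\emph{Step 1. At most one corner with $e\ne f$ lies on $\mathcal Y$.} Otherwise one such corner $(o_e,o_f)\in\mathcal Y$ is not the limit of the $P$. On the normalization of $\mathcal Y$, take the greatest common divisor of the pull-backs of $o_e$ and $o_f$ under the first and second projection. It has positive degree. Let $U$ be the $e$-term of the first solution and $V$ the $f$-term of the second. By Weil's decomposition into local heights \cite[Chapter 10]{La}, the height of $P$ with respect to this divisor is
$$\log\gcd(U,V)+\min\{\log(C_1/U),\log(C_2/V)\}+O(1).$$
The first term is zero and the second is bounded. Hence there are only finitely many $P$, a contradiction.

\emph{Step 2. An index formula.} At a corner $(o_e,o_f)\in\mathcal Y$, choose local analytic coordinates $s,t$ with $\varphi=s^{m_e}$ and $\psi=t^{n_f}$. Write $m_e/n_f=\mu/\lambda$ with coprime $\mu,\lambda\in\mathbb N$. Locally $\mathcal Y$ consists of some number $r\ge1$ of distinct branches $s^\mu=\zeta t^\lambda$. Put $\alpha_{ef}=r\lambda$ and $\beta_{ef}=r\mu$, and put $\alpha_{ef}=\beta_{ef}=0$ for corners not on $\mathcal Y$. Then
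\begin{equation}\label{deg}
\sum_f\alpha_{ef}=d_1,\qquad\sum_e\beta_{ef}=d_2,\qquad\beta_{ee}=t_e\alpha_{ee}.
\end{equation}

Let $G$ be the bihomogeneous form defining $\mathcal Y$, and let $\omega=d\varphi/\varphi-d\psi/\psi$. Both $dG$ and $\omega$ annihilate the tangents of $\mathcal Y$. So $dG=\rho\,\omega$ along $\mathcal Y$, where $\rho$ is a nonzero meromorphic section of the pull-back of $\mathcal O(\mathcal Y)$ to the normalization. Its divisor has degree $\mathcal Y\cdot\mathcal Y=2d_1d_2$.

At a corner, $\rho=m_e^{-1}s\,\partial G/\partial s$ has order $r\lambda\mu$ on each of the $r$ branches. The corner therefore contributes $\alpha_{ef}\beta_{ef}$.

The form $d\varphi/\varphi$ has exactly one zero, which is simple, at $Z_1=(m_a:m_b:m_c)$. The same holds for $d\psi/\psi$ at $Z_2=(n_a:n_b:n_c)$. Away from the corners and from $Z=(Z_1,Z_2)$, the function $\log(\varphi/\psi)$ is a local equation of $\mathcal Y$, so $\rho$ is a unit. If $Z\in\mathcal Y$, then $\log(\varphi/\psi)=st$ in suitable coordinates at $Z$. There $\rho$ is a unit if $\mathcal Y$ contains both branches, and it has a simple pole if $\mathcal Y$ contains only one. Hence
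\begin{equation}\label{index}
\sum_{e,f}\alpha_{ef}\beta_{ef}=2d_1d_2+\iota,
\end{equation}
where $\iota\in\{0,1\}$, and $\iota=1$ only if $Z\in\mathcal Y$.

\emph{Step 3. Conclusion.} If no corner with $e\ne f$ lay on $\mathcal Y$, then \eqref{deg} would give $t_a=t_b=t_c$. So there is exactly one, say $(o_e,o_f)$. Let $g$ be the third letter, and put $\alpha=\alpha_{ee}$, $\beta=\beta_{ff}$. By \eqref{deg},
$$\alpha_{ff}=\alpha_{gg}=d_1,\quad\beta_{ee}=\beta_{gg}=d_2,\quad0<\alpha<d_1,\quad0<\beta<d_2.$$
The left side of \eqref{index} equals
$$\alpha d_2+d_1\beta+d_1d_2+(d_1-\alpha)(d_2-\beta)=2d_1d_2+\alpha\beta.$$
Hence $\alpha=\beta=1$, $Z\in\mathcal Y$ and $(t_e,t_f,t_g)=(d_2,1/d_1,d_2/d_1)$. Up to a common factor,
\begin{align*}
(m_e,m_f,m_g)&=d_2\big(d_1(1-d_2),\ 1-d_1,\ d_1d_2-1\big),\\
(n_e,n_f,n_g)&=d_1\big(1-d_2,\ d_2(1-d_1),\ d_1d_2-1\big).
\end{align*}
For a prime $p\mid d_1$, taking valuations in $\varphi(Z_1)=\psi(Z_2)$ gives
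$$d_2(d_1-1)\nu_p(d_2)=d_2(d_2-1)\nu_p(d_1)+(d_2-1)^2\nu_p(d_2-1).$$
So $p\mid d_2$ and $(d_1-1)\nu_p(d_2)=(d_2-1)\nu_p(d_1)$. By symmetry this also holds for every $p\mid d_2$. Thus $d_2^{d_1-1}=d_1^{d_2-1}$. Since $(\log d)/(d-1)$ is strictly decreasing, $d_1=d_2=d\ge2$.

Now the two $g$-terms are equal, the $e$-terms are $U,U^d$, and the $f$-terms are $V^d,V$, with coprime $U,V>1$. Subtracting the two equations gives $U^d-U=\pm(V^d-V)$. This forces $U=V$, a contradiction.
\end{proof}

\section{A gap rule for two solutions}

Fix $\ell$ and $\varepsilon$, and put $\eta=\varepsilon^2/10$. Let $q$ stand for one of the bases $b,c$, with $\ell$ odd if $q=c$. Put $Q_i=B_i$ or $Q_i=C_i$ accordingly. Call a pair \emph{admissible} if $\ell\mid\Delta_q$ and $q$ is not $(\ell,\varepsilon)$-split. In this section implied constants depend only on $\ell$ and $\varepsilon$.

\begin{lemma}\label{key}
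There is a constant $K_0=K_0(\ell,\varepsilon)$ with the following property. Take an admissible pair with $H_1\le H_2$, put $\theta=(\log Q_1)/H_1$, and suppose that
\begin{equation}\label{hyp}
\log Q_2\ge(1-\eta)H_2,\qquad\theta^3H_1\ge K_0\log H_2.
\end{equation}
Then $H_2\ll\theta^{-2}H_1$. If moreover $\theta\ge1/2$, then $G(A_1/C_1,A_2/C_2)=0$, where $G$ belongs to a finite set of nonzero integer polynomials depending only on $\ell$ and $\varepsilon$.
\end{lemma}
\begin{proof}
Put $T=H_2/\log Q_1\ge\theta^{-1}\ge1$. Since $\log2T\ll\log H_2$, \eqref{hyp} gives
\begin{equation}\label{small}
\theta^{-2}\log2T\ll H_1/K_0,\qquad\theta^{-2}T\log2T\ll H_2/K_0.
\end{equation}
Let $D=KH_2$, where $K=K(\ell,\varepsilon)\ge1/\eta$ will be fixed in Step 3. The constant $K_0$ is chosen last.

\emph{Step 1. Roots of unity.} Let $r,s$ be the other two bases and $R_i,S_i$ the corresponding terms, named so that $S_1>R_1$. Put $u_i=S_i/R_i$ if $q=b$, and $u_i=-S_i/R_i$ if $q=c$. Then
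$$u_i-1=\pm Q_i/R_i,\qquad\log\max\{R_i,S_i\}\ge H_i/2.$$
Let $v_i$ be a real $\ell$-th root of $u_i$. Since $\ell\mid\Delta_q$, there is $(e_1,e_2)\not\equiv(0,0)\pmod\ell$ such that the exponents of $r$ and $s$ in $u_1^{e_1}u_2^{e_2}$ are multiples of $\ell$. Put
$$w=v_1^{e_1}v_2^{e_2},\qquad\Lambda=\ell\mathbb Z^2+\mathbb Z(e_1,e_2),$$
and choose integers $f_1,f_2$ with $e_1f_1+e_2f_2\equiv1\pmod\ell$. For $(k,j)\in\Lambda$, the number $v_1^kv_2^j$ is, up to sign, a product of integral powers of $r$ and $s$.

Let $p$ be a prime dividing $q$. If $p\ne\ell$, then $u_i$ has an $\ell$-th root $\xi_i\in\mathbb Z_p$ with $\nu_p(\xi_i-1)=\nu_p(Q_i)$. If $p=\ell$ and $\ell^3$ divides both $Q_i$, it has one with $\nu_p(\xi_i-1)=\nu_p(Q_i)-1$. In these cases $\zeta_p=w\xi_1^{-e_1}\xi_2^{-e_2}$ is an $\ell$-th root of unity. In the remaining case we put $\zeta_\ell=1$.

Let $q'$ be the product of the $p^{\nu_p(q)}$ with $\zeta_p=1$. Put $\gamma_0=\log q'/\log q$ and $\gamma_1=1-\gamma_0$. As $q$ is not split, $|\gamma_0-1/\ell|\ge\varepsilon$. Define $\kappa>0$ by
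$$\kappa^2=\ell\gamma_0^2+\frac{\ell\gamma_1^2}{\ell-1}=1+\frac{\ell^2}{\ell-1}\Big(\gamma_0-\frac1\ell\Big)^2\ge1+4\varepsilon^2.$$
Then $\kappa\ge1+10\eta$. The numbers
$$D_0=(1-3\eta)\frac{\ell\gamma_0}{\kappa}D,\qquad D_1=(1-3\eta)\frac{\ell\gamma_1}{(\ell-1)\kappa}D$$
therefore satisfy
\begin{equation}\label{gain}
D_0^2+(\ell-1)D_1^2=(1-3\eta)^2\ell D^2,\qquad\gamma_0D_0+\gamma_1D_1\ge(1+6\eta)D.
\end{equation}

\emph{Step 2. A space of Laurent polynomials.} Put $\tau=\log S_2/\log S_1$ and $\sigma=\tau\log R_1-\log R_2$. Then $\tau\le2\theta T$ and $|\sigma|\le H_2$. Consider
$$\mu_{ikj}=(X^\ell-1)^iX^kY^j,\qquad i\ge0,\quad(k,j)\in\Lambda,\quad0\le k+j\tau<\ell.$$
These are linearly independent, since for fixed $j$ the values of $k$ are distinct modulo $\ell$. Any $\ell$ consecutive values of $j$ give exactly $\ell$ points $(k,j)$. So an interval of length $J$ for $j$ gives at least $J-\ell$ points. We have $\mu_{ikj}(v_1,v_2)=\pm Q_1^ir^\alpha s^\beta$ with integers $\alpha,\beta$ satisfying
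$$1\le s^\beta<S_1,\qquad\alpha\log r=j\sigma/\ell-(i+\vartheta)\log R_1,$$
where $\vartheta=(k+j\tau)/\ell\in[0,1)$. Let $\mathcal M$ be the set of those $\mu_{ikj}$ for which
$$\begin{cases}
0\le j\sigma/\ell-i\log R_1\le D-i\log Q_1,&\text{if }|\sigma|\ge\theta H_2/4,\\
i\le D/(4H_1)\ \text{ and }\ 0\le j\le2\ell K/\theta,&\text{if }|\sigma|<\theta H_2/4.
\end{cases}$$
In the first case, for each $i\le KT$ the index $j$ runs over an interval of length at least $\ell(K-i/T)$. In the second case $D/(4H_1)=K\theta T/4$. So in both cases
\begin{equation}\label{count}
|\mathcal M|\ge\tfrac12\ell K^2T-2\ell KT,\qquad i\ll T,\quad|j|\ll\theta^{-2},\quad|k|\ll T^2.
\end{equation}

There is an integral power $R$ of $r$ such that, for all $\mu\in\mathcal M$, the number $R\mu(v_1,v_2)$ is an integer of absolute value at most $e^{D+2H_1}$. In the first case take $R=R_1$. In the second case note that $Q_1^i\le e^{D/4}$ and that $\alpha\log r$ ranges over an interval of length at most $3D/4+H_1$.

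Let $\partial=X\,\partial/\partial X$. Then $\partial\mu_{ikj}=(\ell i+k)\mu_{ikj}+\ell i\,\mu_{i-1,k,j}$. Lowering a positive $i$ by one multiplies the value at $(v_1,v_2)$ by $\pm R_1/Q_1$, which preserves integrality. Hence, for $\mu\in\mathcal M$ and $n\ge0$,
\begin{equation}\label{int}
\begin{gathered}
R\,\partial^n\mu(v_1,v_2)\in\mathbb Z,\\
|R\,\partial^n\mu(v_1,v_2)|\le\exp\big(D+(n+2)H_1+O(n\log2T)\big).
\end{gathered}
\end{equation}

\emph{Step 3. The auxiliary polynomial.} We seek a nonzero integer combination $F$ of the elements of $\mathcal M$ such that
\begin{equation}\label{van}
\partial^{n_1}\Big(Y\frac\partial{\partial Y}\Big)^{n_2}F(\zeta^{f_1},\zeta^{f_2})=0\quad\text{if }n_1\log Q_1+n_2\log Q_2<D_h.
\end{equation}
Here $\zeta=1$ for $h=0$, and $\zeta$ is a primitive $\ell$-th root of unity for $h=1$. Each condition with $h=1$ amounts to $\ell-1$ equations over $\mathbb Z$, and it then holds for every primitive $\ell$-th root of unity in characteristic zero. By \eqref{hyp} and \eqref{gain}, the number of equations is at most
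$$\frac{(D_0+2H_2)^2+(\ell-1)(D_1+2H_2)^2}{2\log Q_1\log Q_2}\le\tfrac12(1-3\eta)\ell K^2T+O(KT),$$
with an implied constant independent of $K$. By \eqref{count}, we can fix $K$ so that this is at most $(1-\eta)|\mathcal M|$. Since $n_1\ll T$ and $n_2\ll1$, the coefficients of the equations are at most $\exp(O(T\log2T))$ in absolute value. Siegel's lemma yields $F\ne0$ with
\begin{equation}\label{len}
\log\|F\|\ll T\log2T,
\end{equation}
where $\|\cdot\|$ is the sum of the absolute values of the coefficients. The same bound holds for the coordinates of $F$ in the basis $\mathcal M$.

\emph{Step 4. Vanishing at $(v_1,v_2)$.} Suppose that the integer $I_n=R\,\partial^nF(v_1,v_2)$ is nonzero. Let $p\mid q$, and put $h=0$ if $\zeta_p=1$ and $h=1$ otherwise.

First let $p\ne\ell$. The monomials $X^\ell$, $Y^\ell$, $X^{e_1}Y^{e_2}$ take the same rational values $u_1,u_2,w$ at $(v_1,v_2)$ and at the $p$-adic point $(\zeta_p^{f_1}\xi_1,\zeta_p^{f_2}\xi_2)$. So $\partial^nF$ has the same value at both points. Its Taylor expansion about $(\zeta_p^{f_1},\zeta_p^{f_2})$ has coefficients in $\mathbb Z_p$. By \eqref{van}, only terms with $n_1\log Q_1+n_2\log Q_2\ge D_h-n\log Q_1$ occur. As $\nu_p(\xi_i-1)=\nu_p(q)\log Q_i/\log q$, we obtain
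$$\nu_p(I_n)\ge\frac{\nu_p(q)}{\log q}\,(D_h-n\log Q_1).$$

For $p=\ell$ this bound holds with a loss of $O(T)$. Indeed, if $\ell^3$ divides both $Q_i$, the same argument applies with the first factor lowered by $1/\min_i\log Q_i\ll1/\log Q_1$. Otherwise that factor is itself $O(1/\log Q_1)$, and $\nu_\ell(I_n)\ge0$ suffices.

Summing over $p$ and using \eqref{gain}, \eqref{int} and \eqref{len}, we get
$$(1+6\eta)D-nH_1-O(T)\le\log|I_n|\le D+(n+2)H_1+O\big((T+n)\log2T\big).$$
Recall that $\eta D\ge H_2\ge H_1$. For large $K_0$, \eqref{small} now gives $6H_2\le3nH_1+3H_2$. Consequently $F(X,v_2)$ vanishes at $X=v_1$ to order at least $H_2/H_1$. In particular $F(v_1,v_2)=0$.

\emph{Step 5. The zero estimate.} We argue as in Roth's lemma. If a nonzero algebraic number is a root of multiplicity $n$ of a nonzero $W\in\mathbb Z[X^{\pm1}]$, then its absolute logarithmic height is at most $n^{-1}\log\|W\|$. This follows from the multiplicativity of the Mahler measure. The height of $v_i$ is at least $H_i/(2\ell)$.

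By \eqref{small} and \eqref{len}, $\log\|F\|<H_2/(2\ell)$ for large $K_0$. So $v_2$ is not a root of any nonzero coefficient of $F$, viewed as a Laurent polynomial in $X$. Thus $F(X,v_2)$ is not identically zero.

Write $F=\sum_jF_j(X)Y^j$. Choose among the $F_j$ a basis of their linear span; it has $m\ll\theta^{-2}$ elements. Its Wronskian $W$ with respect to $\partial$ is a nonzero element of $\mathbb Z[X^{\pm1}]$, and $\log\|W\|\ll m(T+m)\log2T$. Since $F(X,v_2)$ is a nontrivial combination of the basis, $W$ vanishes at $v_1$ to order at least $H_2/H_1-m+1$. Therefore, by \eqref{small},
$$H_2\ll mH_1+m(T+m)\log2T\ll\theta^{-2}H_1+H_2/K_0.$$
For large $K_0$ this proves the first assertion.

If $\theta\ge1/2$, it follows that $T\ll1$, so $F$ belongs to a finite set. The product of the $F(\zeta X,\zeta'Y)$ over all $\ell$-th roots of unity $\zeta,\zeta'$ is a nonzero integer Laurent polynomial in $X^\ell,Y^\ell$. It gives a relation between $u_1$ and $u_2$. Finally, $u_i$ is one of three fixed fractional linear functions of $A_i/C_i$, and the second assertion follows.
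\end{proof}

\section{Sequences of admissible pairs}

An \emph{admissible sequence} is a sequence of admissible pairs in which either $q=c$ throughout, or $q=b$ throughout and $a$ is constant. From now on implied constants may depend on the sequence.

\begin{lemma}\label{nz}
In an admissible sequence, $\Delta_a\Delta_b\Delta_c\ne0$ for all but finitely many terms.
\end{lemma}
\begin{proof}
Otherwise Lemma \ref{zero} gives terms with $q=2^k\pm1$ and $\Delta_q=k$ for arbitrarily large $k$. Then $\ell\mid k$, and $d=2^{k/\ell}\pm1$ divides $q$. We have $\gcd(d,q/d)\mid\ell$, and $\nu_\ell(q/d)=1$ if $\ell\mid d$. So $d$ or $\ell d$ is a divisor of $q$ coprime to its cofactor. Hence $q$ is $(\ell,\varepsilon)$-split for large $k$, a contradiction.
\end{proof}

\begin{lemma}\label{both}
There is no admissible sequence with $a$ constant, $\log B_1\sim H_1$ and $\log B_2\sim H_2$.
\end{lemma}
\begin{proof}
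Suppose there is one. If $b$ were constant on a subsequence, then \eqref{size}, \eqref{cong} and Lemmas \ref{lte} and \ref{nz} would give $\min_i\log B_i\ll\log\log M$. This contradicts $H_i\ge\log M$. So $b\to\infty$, and in the same way $c\to\infty$.

We may assume $H_1\le H_2$. Then $\theta\to1$, and \eqref{hyp} eventually holds by \eqref{size}. By Lemmas \ref{key} and \ref{ratio}, we may assume that $y_2/y_1$ and $z_2/z_1$ are constant. Their quotient is $(H_1\log B_2)/(H_2\log B_1)$, which tends to $1$. So they are equal and $\Delta_a=0$, contrary to Lemma \ref{nz}.
\end{proof}

The use of Ridout's theorem for bounded exponents in the next proof follows \cite{MP3,LM}.

\begin{lemma}\label{fixed}
There is no admissible sequence with $a$ constant in which $z_1,z_2$ are both bounded or both tend to infinity.
\end{lemma}
\begin{proof}
If $z_i\to\infty$, then Lemma \ref{baker} applied to $B_i=c^{z_i}-a^{x_i}$ gives $\log B_i\sim H_i$. So Lemma \ref{both} excludes the second possibility. Now let $z_1\le z_2$ be constant. Then $c\to\infty$, because $M\le c^{z_1}$.

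\emph{Case I: $z_1=z_2$.} We may assume $y_1>y_2$, and we have
$$b^{y_1}-b^{y_2}=A_2-A_1.$$
By Lemma \ref{pillai}, $y_1\to\infty$. Since $A_1\mid b^{y_1-y_2}-1$, Lemma \ref{lte} gives $\log A_1\ll\log b+\log y_1=o(\log B_1)$. Hence $\log B_1\sim H_1$. By Lemma \ref{baker},
$$|B_2-A_1|=|B_1-A_2|\ge B_1^{1-o(1)}.$$
Thus $\log B_2\sim H_1=H_2$, contrary to Lemma \ref{both}.

\emph{Case II: $z_1<z_2$.} By Lemma \ref{st}, eventually $y_2=1$ or $y_2=z_2=2$. By Lemma \ref{ridout},
$$B_2=c^{z_2}-A_2\gg c^{z_2-5/4}\ge c^{z_1-1/4}.$$
If $y_1>y_2$, then $c^{z_1}>B_1\ge B_2^{3/2}\gg c^{z_1+1/8}$, which bounds $c$. If $y_1=y_2$, then $c^{z_2}-c^{z_1}=A_2-A_1$, and Lemma \ref{pillai} bounds $c$. If $y_1<y_2$, then $y_1=z_1=1$ and $y_2=z_2=2$, so $\Delta_a=0$. By Lemma \ref{nz}, this also happens only finitely often.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Suppose the theorem is false for some $\ell$ and $\varepsilon$. Then there is a sequence of pairs satisfying its hypotheses with $c\to\infty$. If $\ell\mid\ord_c(a)\ord_c(b)$, then $\ell\mid\Delta_c$ by \eqref{cong}, as $\ell$ is odd. If $a$ or $b$ is an $\ell$-th power, we replace it by its $\ell$-th root, which multiplies $\Delta_c$ by $\ell$. We thus obtain an admissible sequence with $q=c$, and we may assume $z_1\le z_2$.

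Here $\theta=1$ and $\log Q_2=H_2$, so \eqref{hyp} eventually holds by \eqref{size}. By Lemma \ref{key} we may assume that
$$z_1\le z_2\ll z_1,\qquad G(A_1/C_1,A_2/C_2)=0$$
with a fixed nonzero polynomial $G$. Every subsequence then has a further subsequence in which $z_1,z_2$ are both bounded or both tend to infinity. By Lemma \ref{fixed}, $a$ is constant on no subsequence, so $a\to\infty$. Admissibility for $q=c$ is symmetric in $a$ and $b$, so $b\to\infty$ as well.

By Lemma \ref{ratio}, we may now assume that $x_2/x_1$, $y_2/y_1$ and $z_2/z_1$ are constant. They are distinct by Lemma \ref{nz}. This contradicts Lemma \ref{curve}.\qed

\section{Proof of Theorem \ref{T2}}

Suppose the theorem is false for some $a$, $\ell$ and $\varepsilon$. As in the previous section, we obtain an admissible sequence, now with $q=b$ and $a$ constant. By Lemma \ref{fixed}, we may assume that $z_1$ is constant and $z_2\to\infty$. Then $\log B_2\sim H_2$ by Lemma \ref{baker}.

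We claim that, on a subsequence, $\theta=(\log B_1)/H_1$ satisfies
\begin{equation}\label{theta}
\theta^{-1}\ll(\log z_2)^2.
\end{equation}
This is clear unless $\theta\to0$. In that case $\rho=\log c/\log b=y_1/(\theta z_1)$ tends to infinity, and eventually $M=c$. By \eqref{size}, \eqref{cong} and Lemmas \ref{lte} and \ref{nz},
$$\log\min\{A_1,A_2\}\ll\log b+\log\log c=o(\log c).$$
Since $B_1=c^{o(1)}$, we have $A_1\sim C_1\ge c$. Hence $A_2=c^{o(1)}$. The two equations now give
$$z_1\log c-x_1\log a=O(c^{-1/2}),\qquad z_2\log c-y_2\log b=O(c^{-1/2}).$$
Eliminating $\log c$ and using $z_2\ll(\log c)^3$, we eventually get
$$|z_1y_2\log b-x_1z_2\log a|\le c^{-1/3}.$$
As $y_2<\rho z_2$, Lemma \ref{baker} yields $\rho\ll(\log(\rho z_2))^2$. Hence $\rho\ll(\log z_2)^2$. Since $\theta^{-1}\le z_1\rho$, this proves \eqref{theta}.

By \eqref{theta}, \eqref{size} and Lemma \ref{hl},
$$\theta^3H_1\gg\frac{\log M}{(\log\log M)^6},\qquad\log H_2\ll\log\log M.$$
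So \eqref{hyp} eventually holds. Lemma \ref{key} then gives $z_2\ll\theta^{-2}z_1\ll(\log z_2)^4$, which is impossible because $z_2\to\infty$.\qed

\begin{thebibliography}{99}
\bibitem{BL} Y. Bugeaud and F. Luca, On Pillai's Diophantine equation, {\it New York J. Math.} {\bf12} (2006), 193--217.
\bibitem{CS} C. Camacho and P. Sad, Invariant varieties through singularities of holomorphic vector fields, {\it Ann. of Math.} {\bf115} (1982), 579--595.
\bibitem{HL1} Y.-Z. Hu and M.-H. Le, A note on ternary purely exponential diophantine equations, {\it Acta Arith.} {\bf171} (2015), 173--182.
\bibitem{HL2} Y.-Z. Hu and M.-H. Le, An upper bound for the number of solutions of ternary purely exponential diophantine equations, {\it J. Number Theory} {\bf183} (2018), 62--73.
\bibitem{HL3} Y.-Z. Hu and M.-H. Le, An upper bound for the number of solutions of ternary purely exponential diophantine equations II, {\it Publ. Math. Debrecen} {\bf95} (2019), 335--354.
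\bibitem{La} S. Lang, {\it Fundamentals of Diophantine Geometry}, Springer, 1983.
\bibitem{LMN} M. Laurent, M. Mignotte and Y. Nesterenko, Formes lin\'eaires en deux logarithmes et d\'eterminants d'interpolation, {\it J. Number Theory} {\bf55} (1995), 285--321.
\bibitem{LM} M.-H. Le and T. Miyazaki, General sharp bounds for the number of solutions to purely exponential equations with three terms, arXiv:2407.07407.
\bibitem{LSS} M.-H. Le, R. Scott and R. Styer, On a conjecture concerning the number of solutions to $a^x+b^y=c^z$, II, {\it Glas. Mat.} {\bf59} (2024), 299--312.
\bibitem{Ma} K. Mahler, Zur Approximation algebraischer Zahlen I, {\it Math. Ann.} {\bf107} (1933), 691--730.
\bibitem{Mi} P. Mih\u ailescu, Primary cyclotomic units and a proof of Catalan's conjecture, {\it J. Reine Angew. Math.} {\bf572} (2004), 167--195.
\bibitem{MP1} T. Miyazaki and I. Pink, Number of solutions to a special type of unit equations in two unknowns, {\it Amer. J. Math.} {\bf146} (2024), 295--369.
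\bibitem{MP2} T. Miyazaki and I. Pink, Number of solutions to a special type of unit equations in two unknowns, II, arXiv:2205.11217.
\bibitem{MP3} T. Miyazaki and I. Pink, Number of solutions to a special type of unit equations in two unknowns, III, arXiv:2403.20037.
\bibitem{MSS} T. Miyazaki, R. Scott and R. Styer, Handling some Diophantine equation via Euclidean algorithm and its application to purely exponential equations, arXiv:2604.18991.
\bibitem{Ri} D. Ridout, Rational approximations to algebraic numbers, {\it Mathematika} {\bf4} (1957), 125--131.
\bibitem{Sc} R. Scott, On the equations $p^x-b^y=c$ and $a^x+b^y=c^z$, {\it J. Number Theory} {\bf44} (1993), 153--165.
\bibitem{SS} R. Scott and R. Styer, Number of solutions to $a^x+b^y=c^z$, {\it Publ. Math. Debrecen} {\bf88} (2016), 131--138.
\bibitem{ST} T. N. Shorey and R. Tijdeman, {\it Exponential Diophantine Equations}, Cambridge Univ. Press, 1986.
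\bibitem{Zs} K. Zsigmondy, Zur Theorie der Potenzreste, {\it Monatsh. Math. Phys.} {\bf3} (1892), 265--284.
\end{thebibliography}
\end{document}
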